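# Generalized full matching can replicate weighting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Investigators who adjust for covariates usually choose between weighting and matching. Weighting can balance chosen features exactly and attain efficiency bounds. Matching produces disjoint groups of similar units, but is thought to sacrifice balance and precision. We show that the sacrifice is unnecessary. For any number of treatment conditions, any metric and any nonnegative weights, we construct a random generalized full matching whose unadjusted estimator has the weighting estimator as its exact expectation, whatever the outcomes. For bounded outcomes, the added variance is asymptotically negligible when no unit has a dominant weight. Within-group distances are bounded by a constant multiple of the optimum plus the radius of a preliminary blocking, and the latter term cannot be omitted. Given a transport plan for each condition, the construction takes linearithmic time. Consequently, matching comes within a factor of $1.25+o(1)$ of the minimax risk for Lipschitz outcomes whenever the optimal weights are diffuse. It also attains the semiparametric efficiency bound for Donsker outcome classes, with no smoothness of the selection mechanism and with matches nearly as close as nearest neighbors.

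## 1 Introduction

### 1.1 Extrapolating from an experiment

Sävje, Higgins and Sekhon (2017) ask what a voter mobilization experiment in Michigan would have achieved had it covered the whole electorate. The experiment had five arms and about 344,000 participants, selected from a file of almost seven million voters. Each arm must be adjusted to resemble the population before the question can be answered.

One approach is to choose weights that balance selected covariate moments (Hainmueller, 2012; Zubizarreta, 2015). This is a convex problem that can be solved one arm at a time. In Michigan, however, selection depended on geography in an unknown way, and no short list of moments was credible. The authors therefore introduced *generalized full matching*, which forms groups of similar units with every condition represented. They gave a fast algorithm whose largest within-group distance is at most four times the optimum.

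They are explicit about what this costs. Particular moments are balanced less well than with weighting, and the algorithm cannot impose global balance constraints. It offers only blunt control over the variation in the implied weights, and its guarantee does not cover mean distances. An investigator who wants close matches, balance and precision at once appears to face a large integer program.

### 1.2 Methodological contribution

We show that the investigator can choose the weights first, by any method, and then convert them into matched groups. The main result is Theorem 7. It holds for every finite sample and makes no assumption about overlap, dimension or smoothness.

The conversion preserves every weight exactly in expectation, so it adds no bias for any outcome. It adds little variance, and it keeps every $L^p$ mean of the within-group distances close to that of the transport plans. Guarantees for nonnegative weighting estimators thereby become guarantees for matching estimators.

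The closest earlier result is due to Wang and Zubizarreta (2023). They connect matching with weighting to prove efficiency of an integer programming method. Their analysis has two conditions and assumes that both the propensity score and the outcomes are smooth. Their theorem does not bound the distances between matches. To our knowledge, no earlier method converts arbitrary weights into disjoint groups with guarantees on bias, variance and distance.

Rounding each condition separately does not suffice, because all conditions must share one partition. The partition must also be accurate. With $q$ continuous covariates, rounding the weights even slightly in a systematic direction can cause bias of order $n^{-1/q}$, which overwhelms the standard error when $q>2$.

## 2 Matchings that replicate weights

### 2.1 Background

Full matching lets the composition of the groups vary with the local supply of units (Rosenbaum, 1991; Hansen, 2004). Each such matching implies a set of weights, but these have a special form. They are ratios of integers and are constant within a condition in a group. All conditions in a group must also carry the same total weight. We ask how much these restrictions cost.

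### 2.2 Replication

There are $n$ units, divided into nonempty sets $U_0,U_1,\dots,U_k$. The $N$ units in $U_0$ are *targets*: they form the population of interest. The units in $U_x$, $x\ge1$, received condition $x$ and are called *donors*. In an extrapolation study, the targets are the units outside the experiment. For the effect on the treated, they are the treated units. The function $d$ is a metric on the units, with zero distances allowed.

We use the version of generalized full matching that focuses on a subpopulation (Sävje et al., 2017, Section 3.5).

**Definition 1.** A *matching* $M$ is a collection of disjoint groups that cover $U_0$, each containing at least one unit from each of $U_0,\dots,U_k$. A donor $j\in U_x$ in group $m$ has weight
$$w_j=\frac{|m\cap U_0|}{|m\cap U_x|}.$$
An unassigned donor has weight zero.

The mean outcome of the targets under condition $x$ is estimated by
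$$\hat\mu_x(w)=\frac1N\sum_{j\in U_x}w_jY_j .$$
This is the ordinary matching estimator. It averages the group means, weighting each group by its number of targets.

**Definition 2.** A *weighting* assigns $v_j\ge0$ to each donor so that $\sum_{j\in U_x}v_j=N$ for every $x$. A random matching *replicates* $v$ if $E w_j=v_j$ for every donor. Its *rounding variance* is
$$\Delta=\max_{x\ge1}\ \sup_y\ E\Big\|\sum_{j\in U_x}(w_j-v_j)y_j\Big\|^2,$$
where $y$ ranges over collections of points in a Hilbert space with diameter at most one.

These expectations are over the construction of the matching, with the data fixed. Scalar $y_j$ represent outcomes, and vector-valued $y_j$ represent covariate moments or kernel features. Taking the $y_j$ orthogonal with norm $1/\sqrt2$ gives
$$E\sum_{j\in U_x}(w_j-v_j)^2\le2\Delta. \tag{1}$$

We give each target the weight $v_i=1$ and write
$$V=N+\sum_{x=1}^k\sum_{j\in U_x}v_j^2 .$$
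Under independent noise of unit variance, $V/N^2$ is the sum of the variances of the $k+1$ weighted means. The goal is to make $\Delta$ small relative to $V$.

## 3 An algorithm for replicating matchings

### 3.1 Matching objective

Let $I$ be a uniformly random target, and let $J$ be a uniformly random donor of condition $x$ in its group. For $1\le p\le\infty$, define
$$D_{x,p}(M)=\|d(I,J)\|_{L^p}.$$
If $M$ is random, its randomness is included in the norm. For $p=1$, this is the conventional mean within-group distance, with groups weighted by their number of targets. For $p=\infty$, it is the largest distance between a target and a donor matched to it.

### 3.2 Preliminaries

**Definition 3.** A *plan* for condition $x$ is a nonnegative array $\pi_x$ on $U_0\times U_x$ whose rows sum to one and whose column sums are the weights $v_j$. Its cost $T_{x,p}$ is the $L^p$ norm of $d(i,j)$ under the distribution $\pi_x/N$.

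Every weighting has plans. Finding the cheapest is a transportation problem, separate for each condition.

**Lemma 4.** *If $M$ replicates $v$, then $v$ has plans with $T_{x,p}=D_{x,p}(M)$ for all $x$ and $p$.*

The cheapest plans therefore bound the distances of every replicating matching from below.

**Definition 5.** A *blocking* is a partition of the targets into $G$ nonempty blocks, each with a center $c_B$. Its radius $Q_p$ is the $L^p$ norm of the distance from a uniformly random target to its center. We write $H$ for the sum of the $G$ largest squared weights among all units, targets included.

Note that $G\le H\le V$. Any blocking may be used, such as a grid or a threshold blocking (Higgins, Sävje and Sekhon, 2016).

### 3.3 The algorithm

The first procedure, which we call *coalescing*, turns plans into a matching directly.

- **C1.** Every target $i$ independently draws one donor $J_x(i)$ from $\pi_x(i,\cdot)$ for each $x$. Each target starts as a cluster, with itself as representative.
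- **C2.** For $z=1,\dots,k$ in turn, merge all clusters whose representatives drew the same donor of condition $z$. Each merged cluster independently keeps the representative of one of its parts, chosen with probability proportional to the part's size.
- **C3.** Each final cluster forms a group with the $k$ donors drawn by its representative.

Coalescing can add variance of the same order as $V$. The main algorithm therefore applies it only to a remainder with a small sum of squared weights. Set $\lambda=8\sqrt{V/H}$, and ignore donors of weight zero.

1. **Sparsify.** For each $x$, form the bipartite graph of blocks and donors with edge masses $\rho_x(B,j)=\sum_{i\in B}\pi_x(i,j)$. While the positive edges contain a cycle, alternately add and subtract a common amount around it. Move as far as nonnegativity allows in one of the two directions, with probabilities that make the expected change zero. In the resulting forest, a donor is *private* if it is adjacent to one block and *shared* otherwise.

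2. **Cut.** Consider a block $B$. Let $\omega_B\ge1$ be the largest weight among its targets and private donors. Let $\theta_B$ be the largest, over conditions, of the total mass on its edges to shared donors. For each condition, lay the edge masses end to end on $[0,|B|]$. Put shared donors first, followed by private donors in nonincreasing order of weight.

   Cut $[0,|B|]$ at the same places for all conditions. The first segment, the *head*, has length $\lceil\theta_B+3\omega_B\rceil$. The rest is divided into *tail segments* with integer lengths in $[\lceil\lambda\omega_B\rceil,\,2\lceil\lambda\omega_B\rceil)$. If there is no room for a head and one tail segment, the whole interval is the head. Divide the block's targets among the segments according to their lengths.

3. **Settle the boundaries.** Each donor whose interval straddles a cut is assigned, with its full weight, to one of the two segments. These choices are independent, with probabilities proportional to the overlaps. In each segment and condition, rescale the private donors lying entirely inside by a common factor, so that the total mass again equals the segment's length. Call the resulting weights $v'$.

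4. **Match the tails.** For each tail segment, of length $t$, and each condition, let $\nu=\lfloor t/\max_jv'_j\rfloor$, where $j$ ranges over the assigned donors. Independently draw a pivotal sample of $\nu$ of these donors, with inclusion probabilities $\nu v'_j/t$. The segment's targets and the sampled donors of all conditions form a group.

5. **Match the heads.** Give every target in a head the plan proportional to that head's donor masses. Apply coalescing to the targets of all heads together.

Call the result $M_{alg}$. Step 1 is dependent rounding in the manner of Gandhi et al. (2006). Pivotal sampling is due to Deville and Tillé (1998) and is recalled in Section S1. The size-proportional choice in C2 is also borrowed from that method.

### 3.4 Properties

Proofs are given after the references.

#### 3.4.1 Optimality

**Lemma 6.** *Coalescing produces a matching that replicates $v$, has $\Delta\le V/2$, and satisfies, for all $x$ and $p$,*
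$$E\sum_{j\in U_x}w_j^2\le V,\qquad D_{x,p}\le T_{x,p}+2\sum_{z=1}^kT_{z,p}.$$

The representative of a random target remains uniformly distributed in every round, so the distances add over rounds. Two distinct representatives never gain mass together on average, so the variances add as well.

**Theorem 7.** *For every metric, weighting, collection of plans and blocking, $M_{alg}$ is a matching with the following properties.*

*(a) It replicates $v$.*

*(b) Its rounding variance satisfies*
$$\Delta\le45k^2\sqrt{VH}.$$

*(c) Simultaneously for all $x$ and all $1\le p\le\infty$,*
$$D_{x,p}(M_{alg})\le T_{x,p}+2\sum_{z=1}^kT_{z,p}+(2k+2)Q_p .$$

For fixed $k$, part (b) gives $\Delta/V\to0$ whenever $H/V\to0$. It suffices that
$$G=o\big(V/\max_jv_j^2\big).$$
Such a choice exists under the Lindeberg-type condition $\max_jv_j^2/V\to0$. If the weights are bounded, any $G=o(N)$ will do. The average block size then only needs to diverge, however slowly.

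Lemma 4 turns part (c) into a guarantee for constrained matching. Let $\mathcal C_x$ be a closed convex set of weights for condition $x$. It may impose exact or approximate moment balance, fine balance, or a minimum effective sample size.

**Corollary 8.** *Choose each plan to minimize $T_{x,p}$ subject to its weights lying in $\mathcal C_x$. Then the expected weights of $M_{alg}$ satisfy all the constraints, and the deviations from them obey Theorem 7(b). For every matching $M$ whose weights satisfy the constraints,*
$$\sum_xD_{x,p}(M_{alg})\le(2k+1)\sum_xD_{x,p}(M)+2k(k+1)Q_p .$$

Section S4 shows that the blocking term cannot be removed if the rounding variance is to be negligible. It also shows that a factor of order $k$ relative to the plans is unavoidable.

#### 3.4.2 Complexity

We count arithmetic operations and uniform random draws at unit cost.

**Theorem 9.** *Given a blocking and plans with $s$ nonzero entries in total, $M_{alg}$ can be constructed in $O((n+s)\log n)$ time and $O(n+s)$ memory.*

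This excludes the time needed to find the plans. For each condition, an optimal plan for given weights can be taken to have fewer than $n$ nonzero entries.

## 4 Extrapolation with matched groups

### 4.1 Equivalence with weighting

Condition on the covariates and treatments, and suppose the weights, plans and blocking depend only on them. Write $Y_j=f_j+\varepsilon_j$. Assume that the $f_j$ have range at most $R$ within each condition. Assume also that the errors are uncorrelated, with mean zero and variance at most $\sigma^2$.

**Corollary 10.** *For any estimand $\mu$,*
$$E(\hat\mu_x(w)-\mu)^2=E(\hat\mu_x(v)-\mu)^2+E(\hat\mu_x(w)-\hat\mu_x(v))^2,$$
*and the last term is at most $45k^2(R^2+2\sigma^2)\sqrt{VH}/N^2$.*

Thus, when $H/V\to0$, any limit theorem for the weighting estimator at scale $\sqrt V/N$ holds for the matching estimator too. The outcomes need bear no relation to the metric.

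### 4.2 Minimax risk

Suppose $Y_j=f_x(j)+\varepsilon_j$ for $j\in U_x$, with independent $N(0,\sigma^2)$ errors. The functions $f_x$ are defined on all units and are restricted only by
$$|f_x(i)-f_x(j)|\le\min\{L\,d(i,j),R\}.$$
The estimand $\mu_x$ is the mean of $f_x$ over the targets. Let $r_x$ be its minimax mean squared error among all estimators, and put $r=\max_xr_x$.

Armstrong and Kolesár (2021) study the optimal linear estimators in such models. They show that nearest neighbor matching is the optimal linear estimator when the Lipschitz constant is large enough. The next result covers every Lipschitz constant and uses one collection of disjoint groups for all conditions.

**Theorem 11.** *Suppose some condition has at most $N$ donors. Let $v$ minimize the worst-case mean squared error among weightings, separately for each condition. For every $x$, the estimator from $M_{alg}$ has worst-case mean squared error at most*
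$$1.25\,r\left[1+90k^3\left(2+\frac{R^2}{\sigma^2}\right)\sqrt{\frac HV}\,\right].$$

### 4.3 Efficiency

Nearest neighbor matching is generally not root-$n$ consistent with many continuous covariates (Abadie and Imbens, 2006). Replication removes this problem at almost no cost in the order of the distances.

Fix $k$ and $q\ge3$, and use Euclidean distance on $[0,1]^q$. The targets' covariates are an i.i.d. sample from $P_0$. The donors of each condition are an independent i.i.d. sample with covariate distribution $P_x$. Assume the following.

- The sample sizes satisfy $|U_x|/N\to\kappa_x\in(0,\infty)$.
- The density ratio $g_x=dP_0/dP_x$ exists and is bounded.
- The outcomes are $Y_j=f_x(X_j)+\varepsilon_j$, where $\varepsilon_j$ has conditional mean zero and bounded conditional variance.
- Each $f_x$ is a multiple of a member of a known class $\mathcal F$. The class is convex, symmetric, bounded by one, pointwise measurable, and Donsker under $P_0,\dots,P_k$.

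Hölder balls of smoothness above $q/2$ are one example. The density ratios need only be measurable.

Choose any $b_N\to0$ with $b_NN^{1/q}\to\infty$. For each condition, choose the plan that minimizes the convex function
$$\Phi(\pi_x)=\frac{\mathcal I(v)^2}{N}+\frac1N\sum_{j\in U_x}v_j^2+\frac{T_{x,1}}{b_N},\qquad
\mathcal I(v)=\sup_{f\in\mathcal F}\Big|\sum_{j\in U_x}v_jf(X_j)-\sum_{i\in U_0}f(X_i)\Big| .$$
Block the targets by a grid of side $b_N$, using any member of a block as its center.

**Theorem 12.** *The resulting matching uses no outcomes. For every $x$, it satisfies $D_{x,1}(M_{alg})=O_P(b_N)$ and*
$$\hat\mu_x(w)-P_0f_x=\frac1N\sum_{i\in U_0}\big(f_x(X_i)-P_0f_x\big)+\frac1{|U_x|}\sum_{j\in U_x}g_x(X_j)\varepsilon_j+o_P(N^{-1/2}).$$

This is the efficient expansion in the nonparametric model (Hahn, 1998). The estimators are therefore jointly asymptotically normal and attain that model's efficiency bound. When $P_x$ has a bounded density, even the nearest donors are at mean distance of order at least $N^{-1/q}$. The rate $b_N$ may exceed this by an arbitrarily slowly growing factor.

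The first two terms of $\Phi$ are the minimax linear criterion (Hirshberg, Maleki and Zubizarreta, 2019; Kallus, 2020). Our analysis of the weights follows ideas in that work and in Hirshberg and Wager (2021). The new conclusion is that disjoint groups of close matches attain the same performance.

## 5 Concluding remarks

Balance and precision need not decide the choice between nonnegative weighting and matching. Each condition can be treated as a separate convex problem, and the solutions can be assembled into common groups at negligible statistical cost.

Other methods combine the two approaches in particular designs. Zubizarreta (2012) imposes balance by integer programming, which enforces the constraints in the realized matching. Brumberg, Small and Rosenbaum (2022) round a linear program at random to select balanced, unweighted controls within given strata. The present method constructs the strata and accepts arbitrary weights.

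The results have limits. Constraints hold exactly in expectation and approximately in a given realization. The constants have not been optimized, and we report no simulations. We also make no claim about within-group permutation tests, because the groups depend on the observed treatments.

Some donors are left unassigned. By (1), their expected share of $V$ vanishes when $H/V\to0$. Our results do not cover the version of full matching that retains every unit and weights groups by total size. In that version, the reciprocals of the conditions' weights must sum to one in each group, which is a further restriction. An average over all units can instead be estimated by using a copy of the whole sample as the targets.

# Proofs and additional results

## S1 Brief overview of the rounding tools

For a random vector $A$, write $\operatorname{Var}A=E\|A-EA\|^2$. Throughout, the points $y_j$ have diameter at most one. If $A$ equals $y_j$ with probability $p_j$, then
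$$\operatorname{Var}A=\sum_{j<l}p_jp_l\|y_j-y_l\|^2\le\tfrac12\Big(1-\sum_jp_j^2\Big). \tag{S1}$$

Pivotal sampling starts from probabilities $p_j\in[0,1]$ with an integer sum. It repeatedly takes two fractional coordinates and transfers a random amount with mean zero between them, making at least one equal to zero or one. After linearly many steps, it returns indicators $\xi_j$ with the original sum.

Each coordinate is a martingale. The product of two distinct coordinates is a supermartingale, since they move in opposite directions whenever both move. Hence $E\xi_j=p_j$ and $\operatorname{Cov}(\xi_j,\xi_l)\le0$ for $j\ne l$. Because the sum is fixed, the rows of the covariance matrix sum to zero. Therefore
$$\operatorname{Var}\sum_j\xi_jy_j=\sum_{j<l}-\operatorname{Cov}(\xi_j,\xi_l)\|y_j-y_l\|^2\le\frac12\sum_jp_j(1-p_j). \tag{S2}$$

## S2 Proofs for the algorithm

### S2.1 Optimality

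**Proof of Lemma 4.** Let $m(i)$ be the group of target $i$, and set
$$\pi_x(i,j)=E\,\frac{1\{j\in m(i)\}}{|m(i)\cap U_x|}.$$
The rows sum to one, and column $j$ sums to $Ew_j=v_j$. The pair $(I,J)$ that defines $D_{x,p}$ has distribution $\pi_x/N$. ∎

**Proof of Lemma 6.** After round $z$, the surviving representatives have distinct donors of condition $z$. Later rounds only remove representatives, so the final groups are disjoint.

*Means.* Let $s_z(i)$ be the size of the cluster represented by $i$ after round $z$, or zero if there is none. Thus $s_0(i)=1$. Let $\mathcal J$ denote all draws in C1. Given $\mathcal J$, the sequence $s_z(i)$ is a martingale, so
$$E[s_z(i)\mid\mathcal J]=1. \tag{S3}$$
Since $w_j=\sum_is_k(i)1\{J_x(i)=j\}$ for $j\in U_x$, we obtain $Ew_j=v_j$.

*Second moments.* For $i\ne i'$, the product $s_z(i)s_z(i')$ is a supermartingale given $\mathcal J$. Indeed, if the two clusters merge, the product becomes zero. Otherwise their updates are independent and preserve their means. Hence $E[s_z(i)s_z(i')\mid\mathcal J]\le1$.

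Put $S_z=\sum_is_z(i)^2$. Then
$$S_z-S_{z-1}=\sum_{i\ne i'}s_{z-1}(i)s_{z-1}(i')\,1\{J_z(i)=J_z(i')\}.$$
Taking expectations, first given $\mathcal J$, yields
$$E(S_z-S_{z-1})\le\sum_{i\ne i'}\sum_{j\in U_z}\pi_z(i,j)\pi_z(i',j)\le\sum_{j\in U_z}v_j^2 .$$
As $S_0=N$ and $S_k=\sum_{j\in U_x}w_j^2$, this proves $E\sum_{j\in U_x}w_j^2\le V$.

*Rounding variance.* Let $A_z=\sum_is_z(i)y_{J_x(i)}$. This is a martingale ending at $\sum_jw_jy_j$. Independence and (S1) give $\operatorname{Var}A_0\le N/2$.

By (S1), merging parts of sizes $t_1,\dots,t_l$ contributes conditional variance at most $\frac12[(\sum_a t_a)^2-\sum_a t_a^2]$. The conditional variance of round $z$ is thus at most $(S_z-S_{z-1})/2$. Summing gives $\operatorname{Var}A_k\le ES_k/2\le V/2$.

*Distances.* Let $I$ be a uniformly random target, and let $I_z$ be its representative after round $z$. By (S3), $I_z$ is uniform given $\mathcal J$. Hence
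$$(I_z,J_x(I_z))\text{ has distribution }\pi_x/N\quad\text{for all }x,z. \tag{S4}$$
The targets $I_{z-1}$ and $I_z$ drew the same donor of condition $z$. The triangle inequality gives
$$d(I,J_x(I_k))\le d(I_k,J_x(I_k))+\sum_{z=1}^k\big[d(I_{z-1},J_z(I_{z-1}))+d(I_z,J_z(I_z))\big].$$
Minkowski's inequality and (S4) complete the proof. ∎

We turn to the main algorithm. Step 1 preserves all block totals and donor totals surely, and every edge mass in expectation. The next three lemmas hold for every result of that step.

The numbers $\omega_B$ are the weights of $G$ distinct units. Therefore
$$\sum_B\omega_B\le\sum_B\omega_B^2\le H. \tag{S5}$$
Fix a condition. For a tail segment $S$, let $t_S$ be its length. Let $\alpha_S$ and $\beta_S$ be the largest and smallest original weights among donors that overlap it in positive length.

**Lemma S13.** *Summing over the tail segments of all blocks,*
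$$\sum_St_S(\alpha_S-\beta_S)\le3\lambda H,\qquad\sum_S\alpha_S^2\le H+V/\lambda .$$

*Proof.* Only private donors overlap tail segments. They are sorted, so $\alpha_{S'}\le\beta_S$ when $S'$ follows $S$. Within block $B$, the differences $\alpha_S-\beta_S$ therefore sum to at most $\omega_B$. Also $t_S\le2(\lambda\omega_B+1)\le3\lambda\omega_B$. The first claim follows from (S5).

Let $v(u)$ be the weight of the donor covering position $u$. Since $t_S\ge\lambda\omega_B$,
$$\beta_S^2\le\omega_B\beta_S\le t_S\beta_S/\lambda\le\lambda^{-1}\int_Sv(u)\,du.$$
Within a block, $\sum_S\alpha_S^2\le\omega_B^2+\sum_S\beta_S^2$. Donor $j$ contributes at most $v_j^2$ to the integrals in total. Summing over blocks proves the second claim. ∎

**Lemma S14.** *Steps 3 and 4 are well defined and preserve expected weights. In the heads, $v'_j\le\frac32v_j$. The two steps contribute at most*
$$\tfrac32\lambda H+\tfrac{17}4(H+V/\lambda)$$
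*to the variance of $\sum_{j\in U_x}w_jy_j$.*

*Proof.* All cuts lie beyond $\theta_B$ and are at least $8\omega_B$ apart. Only private donors straddle cuts, and none straddles two.

*Step 3.* Consider a donor with overlaps $a$ to the left and $b$ to the right of a cut. Its assignment changes the left segment's mass by
$$e=\begin{cases}b&\text{with probability }a/(a+b),\\-a&\text{with probability }b/(a+b),\end{cases}$$
and changes the right segment's mass by $-e$. Thus $Ee=0$ and $Ee^2=ab\le(a+b)^2/4$.

If a head ends at a cut, the private donors entirely inside it have total weight at least $2\omega_B$. Its rescaling factor therefore lies in $[\frac12,\frac32]$. A head that fills its block needs no rescaling.

In a tail segment, drop the subscript $S$. The donors entirely inside have total weight at least $t-2\alpha\ge3t/4$, and the change to be offset is at most $2\alpha$ in absolute value. The rescaling factor differs from one by at most $8\alpha/(3t)\le1/3$.

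All factors are positive, have mean one, and are affine in the variables $e$. Hence $Ev'=v$. Moreover,
$$\sum_j(v'_j-v_j)y_j=\sum_{\text{straddlers}}e\,(\bar y_{\rm right}-\bar y_{\rm left}).$$
Here each $\bar y$ is the average, under the original weights, over the private donors entirely inside the indicated segment. Each difference has norm at most one. Each straddler has weight at most $\alpha_S$ for the segment $S$ on its right. By independence, Step 3 contributes variance at most $\frac14\sum_S\alpha_S^2$.

*Step 4.* Let $h$ be the largest of the weights $v'_j$ in a tail segment. The bound on the rescaling factor gives
$$h\le\alpha+\frac{8\alpha^2}{3t}\le\frac{4\alpha}3\le\frac t6,\qquad\min_jv'_j\ge\beta-\frac{3\alpha^2}t .$$
Thus $\nu=\lfloor t/h\rfloor\ge6$. The probabilities $\nu v'_j/t$ are at most one and sum to $\nu$. A sampled donor receives weight $t/\nu$, so its expected weight is $v'_j$. Since $\nu\ge t/h-1$,
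$$\frac t\nu\le h+\frac{h^2}{t-h}\le h+\frac{6h^2}{5t}\le\alpha+\frac{5\alpha^2}t .$$
By (S2), the segment contributes conditional variance at most
$$\frac12\sum_jv'_j\Big(\frac t\nu-v'_j\Big)\le\frac12\big[t(\alpha-\beta)+8\alpha^2\big].$$
The samples are conditionally independent. Add their contributions to that of Step 3 and apply Lemma S13. ∎

Let $V_{\rm head}$ be the value of $V$ for the instance passed to coalescing. It is the number of head targets plus the sum of squared weights of the head donors.

**Lemma S15.** *For every result of Steps 1–3, $V_{\rm head}\le7k^2\lambda H$.*

*Proof.* We bound three contributions.

*Shared donors.* Suppose a condition has $l$ shared donors. Their edges form a forest on at most $G+l$ vertices, and there are at least $2l$ such edges. Hence $l\le G-1$, and there are at most $2G$ such edges. Summing over conditions,
$$\sum_{j\text{ shared}}v_j^2\le kH,\qquad\sum_B\theta_B\le\sum_{j\text{ shared}}v_j\le k\sqrt{GH}\le kH. \tag{S6}$$

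*Targets.* In both cases of Step 2, the head of $B$ has length
$$h_B\le\theta_B+(\lambda+5)\omega_B .$$
By (S5) and (S6), there are at most $(k+\lambda+5)H$ head targets.

*Private donors.* Fix a condition. Call a private head donor *early* if its interval lies in $[0,\theta_B]$, and *late* otherwise. The late donors lie within $[\theta_B-\omega_B,\,h_B+\omega_B]$. Their total weight is at most $(\lambda+7)\omega_B$, and each weight is at most $\omega_B$. Over all blocks, their squared weights sum to at most $(\lambda+7)H$.

Early donors exist only when $\theta_B>0$. In that case, choose a condition that attains $\theta_B$. Let $l_B$ be its number of edges from $B$ to shared donors, and let $q_B$ be the sum of their squared masses. The Cauchy–Schwarz inequality, the edge count and (S6) give
$$\theta_B^2\le l_Bq_B,\qquad\sum_Bl_B\le2kG,\qquad\sum_Bq_B\le kH.$$
Set aside the $l_B$ heaviest early donors in each block, or all of them if there are fewer. At most $2kG$ distinct donors are set aside, so their squared weights sum to at most $2kH$.

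Each remaining early donor in $B$ has weight at most $\theta_B/l_B$, and their total weight is at most $\theta_B$. Their squared weights thus sum to at most $q_B$. Altogether, the early donors of the fixed condition contribute at most $3kH$.

Rescaling multiplies squared weights by at most $9/4$. Combining the contributions and using $\lambda\ge8$,
$$V_{\rm head}\le\Big[k+(k+\lambda+5)+\tfrac94k(\lambda+7+3k)\Big]H\le7k^2\lambda H.\qquad∎$$

**Proof of Theorem 7.** Each target and each private donor is assigned to one segment, and shared donors occur only in heads. The tail groups are therefore disjoint from one another and from the head instance. In each head, the masses of every condition sum to its number of targets, so Step 5 has valid plans. By Lemma 6, the output is a matching.

*(a)* Given Steps 1–3, Lemmas 6 and S14 give $Ew=v'$, where shared donors have $v'_j=v_j$. Given Step 1, $Ev'=v$.

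*(b)* The conditional mean of $w$ given Step 1 is $v$, so that step contributes no variance. Steps 4 and 5 are independent given Steps 1–3. The law of total variance and Lemmas 6, S14 and S15 yield
$$\Delta\le\tfrac72k^2\lambda H+\tfrac32\lambda H+\tfrac{17}4(H+V/\lambda).$$
Now $\lambda H=8\sqrt{VH}$, $V/\lambda=\sqrt{VH}/8$ and $H\le\sqrt{VH}$. The right side is at most $(28k^2+17)\sqrt{VH}\le45k^2\sqrt{VH}$.

*(c)* Let $\rho_x$ denote the masses before sparsification. Under $\rho_x/N$, the distance $d(c_B,j)$ has $L^p$ norm at most $T_{x,p}+Q_p$.

Take $I$ and $J$ as in the definition of $D_{x,p}$. If $I$ is a head target, let $B_z$ be the block of its representative after round $z$. Otherwise, let $B_z$ be its own block for every $z$. Then
$$d(I,J)\le d(I,c_{B_0})+\sum_{z=1}^kd(c_{B_{z-1}},c_{B_z})+d(c_{B_k},J).$$
The first term has norm $Q_p$.

Given Steps 1–3, the probability that $(B_k,J)=(B,j)$ is the current mass of $j$ in block $B$, divided by $N$. This follows from the inclusion probabilities for tails and from (S4) for heads. The expected mass is $\rho_x(B,j)$. The last term therefore has norm at most $T_{x,p}+Q_p$.

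The $z$th middle term vanishes for tail targets. For head targets, it is at most $d(c_{B_{z-1}},J')+d(c_{B_z},J')$, where $J'$ is the donor on which round $z$ merged. By (S4), each of the pairs $(B_{z-1},J')$ and $(B_z,J')$, restricted to the event that $I$ is a head target, has law at most $\rho_z/N$. This term thus has norm at most $2(T_{z,p}+Q_p)$. Minkowski's inequality gives (c). ∎

**Proof of Corollary 8.** A fixed matching replicates its own weights. By Lemma 4, any feasible $M$ supplies feasible plans, so the optimal plans satisfy $T_{x,p}\le D_{x,p}(M)$. Sum Theorem 7(c) over $x$. The other claims are parts (a) and (b). ∎

### S2.2 Complexity

**Proof of Theorem 9.** In Step 1, insert the edges one at a time while maintaining a forest. Each insertion creates at most one cycle, and one update breaks it.

Regard the masses as flows from blocks to donors. The update then pushes flow around the cycle. It requires the minimum mass on the forward edges and on the backward edges of a tree path, followed by an additive update to each class. Dynamic trees support these operations, together with insertions and deletions, in amortized $O(\log n)$ time (Sleator and Tarjan, 1983). Each edge is inserted and deleted at most once.

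Step 2 requires sorting, and Steps 3 and 4 take linear time. Step 5 makes at most $kN\le s$ draws by binary search, followed by $k$ rounds of grouping. It stores one distribution per head and condition. All data structures have size $O(n+s)$. ∎

## S3 Proofs of the statistical results

**Proof of Corollary 10.** Given the outcomes, $\hat\mu_x(w)-\hat\mu_x(v)$ has mean zero. This proves the identity. The errors are independent of the algorithm's random choices, so
$$N^2E(\hat\mu_x(w)-\hat\mu_x(v))^2\le R^2\Delta+\sigma^2E\sum_{j\in U_x}(w_j-v_j)^2 .$$
Apply (1) and Theorem 7(b). ∎

**Proof of Theorem 11.** We use the following result of Donoho (1994). Suppose a linear image of a parameter in a convex set is observed with Gaussian noise of known variance. For estimating a linear functional, the minimax mean squared error among affine estimators is at most $1.25$ times that among all estimators.

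Outcomes from other conditions carry no information about $f_x$, so we apply this result to condition $x$ alone. The class is symmetric, and an intercept cannot help. The class contains all constants, so a linear estimator $N^{-1}\sum_ju_jY_j$ has finite worst-case risk only if $\sum_ju_j=N$.

Negative coefficients cannot help either. By Kantorovich duality, $N$ times the worst-case bias is the least cost of transporting $1_{U_0}+u^-$ to $u^+$ under the metric $\min\{Ld,R\}$. Keep only the part of an optimal transport that starts in $U_0$. The amounts it delivers form a weighting between $0$ and $u^+$. That weighting has no larger worst-case bias and no larger variance.

The optimal weighting thus has risk at most $1.25r_x$. In particular,
$$\sigma^2\sum_{j\in U_x}v_j^2\le1.25\,rN^2\quad\text{for every }x.$$
For a condition with at most $N$ donors, the Cauchy–Schwarz inequality gives $N\le\sum_{j\in U_x}v_j^2$. Hence $V/N^2\le2k\cdot1.25\,r/\sigma^2$. Substitute this in Corollary 10. ∎

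**Proof of Theorem 12.** Fix $x$ and write $g$, $P$ and $\kappa$ without the subscript. Let $\hat P$ and $\hat P_0$ be the empirical covariate distributions of the donors and the targets. Define
$$u_j=\frac{Ng(X_j)}{\sum_{l\in U_x}g(X_l)},\qquad\tilde P=\frac1N\sum_{j\in U_x}u_j\delta_{X_j},\qquad\gamma=\frac{Pg^2}\kappa .$$
Since $\hat Pg\to1$, these are defined with probability tending to one. Also $\max_ju_j=O_P(1)$ and $\|u\|^2/N\to\gamma$ in probability.

*An empirical process bound.* For $f\in\mathcal F$, put
$$Z(f)=\sqrt N(\tilde P-\hat P_0)f=\frac{\sqrt N\,\hat P[g(f-P_0f)]}{\hat Pg}-\sqrt N(\hat P_0-P_0)f .$$
Sums and products of uniformly bounded Donsker classes are Donsker (van der Vaart and Wellner, 1996, Section 2.10). This covers the classes $\{g(f-P_0f)\}$, $\{gf\}$ and $\{gf^2\}$. Under $P$, the function $g(f-P_0f)$ has mean zero and variance at most $\|g\|_\infty\operatorname{Var}_{P_0}f$. Tightness, the uniform law of large numbers and asymptotic equicontinuity give
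$$\sup_f|Z(f)|=O_P(1),\qquad\sup_f|\operatorname{Var}_{\tilde P}f-\operatorname{Var}_{P_0}f|=o_P(1),\qquad\sup_{\operatorname{Var}_{P_0}f\le\delta_N}|Z(f)|=o_P(1) \tag{S7}$$
for every sequence $\delta_N\to0$.

*A comparison plan.* Set $\eta=N^{-1/q}$. Consider the weights $u_j(1+\psi_j)$, where $|\psi_j|\le\eta$ and $\sum_ju_j\psi_j=0$. They are nonnegative and sum to $N$. The set of such $\psi$ is compact and convex, and $\mathcal F$ is convex and symmetric. By the minimax theorem,
$$\min_\psi\frac{\mathcal I(u(1+\psi))}{\sqrt N}=\sup_f\min_\psi\big[Z(f)+\sqrt N\,\tilde P(\psi f)\big]\le\sup_f\Big[Z(f)-\frac{\eta\sqrt N}2\operatorname{Var}_{\tilde P}f\Big].$$
The inequality uses $\psi=-\eta(f-\tilde Pf)/2$.

Because $q\ge3$, we have $\eta\sqrt N\to\infty$. By (S7), the last bracket can be positive only on functions whose variance under $P_0$ is uniformly $o_P(1)$, and there it is $o_P(1)$. We obtain a weighting $v^*$ with $\mathcal I(v^*)=o_P(\sqrt N)$ and $\|v^*\|^2/N=\gamma+o_P(1)$.

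To bound its transport cost, let $C$ range over the dyadic cubes of side $2^{-l}$. Since $\operatorname{Var}_P(g1_C)\le\|g\|_\infty P_0(C)$, the Cauchy–Schwarz inequality gives
$$E\sum_C\Big(|\hat P(g1_C)-P_0(C)|+|\hat P_0(C)-P_0(C)|\Big)=O(2^{lq/2}N^{-1/2}).$$
Normalizing by $\hat Pg$ at most doubles the first sum. Couple $\tilde P$ and $\hat P_0$ as far as possible within the cubes at level $l_0$, and then within successively larger cubes. The cost is
$$O_P\Big(2^{-l_0}+\sum_{l=1}^{l_0}2^{-l}2^{lq/2}N^{-1/2}\Big).$$
For $2^{l_0}\asymp N^{1/q}$, this is $O_P(N^{-1/q})$. Passing from $u$ to $v^*$ adds at most $\eta\sqrt q$. Since $N^{-1/q}=o(b_N)$, we conclude that
$$\min\Phi\le\gamma+o_P(1). \tag{S8}$$

*The optimal plan.* Let $v$ be the weights of a minimizer. By (S8), $\|v\|^2=O_P(N)$ and $T_{x,1}=O_P(b_N)=o_P(1)$. Hence, for every Lipschitz function $\phi$,
$$\frac1N\sum_jv_j\phi(X_j)\to P_0\phi=P(g\phi)$$
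in probability. Lipschitz functions are dense in $L^2(P)$. The bound on $\|v\|$ and the Cauchy–Schwarz inequality therefore extend the convergence to $\phi=g$. It follows that $\langle v,u\rangle/N\to\gamma$, and so
$$\|v\|^2/N=\gamma+\|v-u\|^2/N+o_P(1).$$
Comparison with (S8) gives
$$\mathcal I(v)=o_P(\sqrt N),\qquad\|v-u\|^2=o_P(N). \tag{S9}$$

The first bound shows that $N^{-1}\sum_jv_jf_x(X_j)=\hat P_0f_x+o_P(N^{-1/2})$. The weights depend only on covariates, so the second shows that $N^{-1}\sum_j(v_j-u_j)\varepsilon_j$ has conditional variance $o_P(1/N)$. Together with $\hat Pg\to1$, these facts give the stated expansion for $\hat\mu_x(v)$.

*The matching.* The grid has $G=O(b_N^{-q})=o(N)$ blocks and $Q_1\le\sqrt q\,b_N$. By (S9) and the boundedness of $u$ in every condition, $H=o_P(N)$ and $V=O_P(N)$. Corollary 10, applied given the covariates, yields $\hat\mu_x(w)-\hat\mu_x(v)=o_P(N^{-1/2})$. Theorem 7(c) gives the distance bound. ∎

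## S4 Limits on improvement

**The blocking term is needed.** Let $k=2$ and take $l$ sites at mutual distance one. Each site has $t$ targets and one donor of condition 1, with weight $t$. It also has two donors of condition 2, with weights $3t/4$ and $t/4$. The optimal plans have zero cost, and $V\le3lt^2$. Moreover, $\max_jv_j^2/V\to0$ as $l\to\infty$.

A matching with zero distances has exactly one group per site. The donor of weight $3t/4$ then receives weight $0$, $t/2$ or $t$. By (1),
$$\Delta\ge lt^2/32\ge V/96.$$
Negligible rounding variance is thus incompatible with any distance bound that is a multiple of the plan costs alone. The case $l=1$ shows that some condition on dominant weights is needed even when distances are ignored.

**A factor of order $k$ is needed.** Take $k$ widely separated regions, each with $t+1$ sites at mutual distance one. In region $z$, one site holds the region's only donor of condition $z$, with weight $t$. Each other site holds one target and one donor of weight one from every other condition. The plans that stay within regions and use donors at the same site whenever possible have $\sum_xT_{x,1}=1$.

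A matching that respects the regions has one group in each, so $D_{x,1}\ge1-1/t$ for every $x$. Any other matching has greater total distance once the regions are far enough apart. Every matching therefore satisfies
$$\sum_xD_{x,1}\ge k(1-1/t)\sum_xT_{x,1}.$$
The factor $2k+1$ obtained by summing Lemma 6 over conditions cannot be replaced by any number below $k$.
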